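# The Capacity of PIR on Graph-Based Replicated Storage Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study private information retrieval (PIR) from storage systems described by a simple graph, where the vertices are non-colluding servers and each edge is a file stored on its two endpoints. The central problem for this model is to determine the capacity of a given graph. We prove that this problem is algorithmically unsolvable: no algorithm decides whether a given rational rate is achievable on a given connected graph.

The proof encodes an arbitrary simple matroid of rank three in a graph. The capacity of this graph meets an elementary upper bound if the matroid is almost multilinear, and meets it only if the matroid is almost entropic. The same construction gives a graph on which linear schemes over all finite fields stay bounded away from capacity, and a graph whose capacity is attained by no scheme.

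## I. Introduction

In private information retrieval [1], a user downloads one file from a group of servers and hides its index from each of them. For long files, efficiency is measured by the *rate*, the ratio of the file size to the total download. The supremum of the achievable rates is the *capacity*. Sun and Jafar [2] found the capacity when every server stores every file.

Raviv, Tamo and Yaakobi [3] modeled partial replication by a graph $G$, with a server at each vertex and a file on each edge. Its capacity $\mathscr C(G)$ has since been studied one family at a time. Banawan and Ulukus [4] settled cycles. Sadeh, Gu and Tamo [5] gave general upper bounds and schemes for stars and complete graphs, and Yao and Jafar [6] settled the star with four files. Kong, Meel, Maranzatto, Tamo and Ulukus [7] settled paths, improved the bounds for complete and complete bipartite graphs, and treated multigraphs. Ge, Wang, Xu and Zhang [8] narrowed the asymptotic gap for complete graphs to a factor of about $1.044$. Schemes with small subpacketization appear in [8], [9].

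These works address one question, stated explicitly in [8]: given $G$, determine $\mathscr C(G)$. The model has no coded storage, no collusion and only two copies of each file, and the known schemes are all linear. One might therefore expect a general answer, such as a linear program built from $G$. We show that there is none. Our contributions are as follows.

- **Reduction.** From each simple rank-three matroid we build a connected simple graph whose capacity reflects the representability of the matroid (Theorem III.1). The converse part applies to all schemes, linear or not.
- **Undecidability.** It is undecidable whether $\mathscr C(G)\ge R$ for a given connected simple graph $G$ and rational $R$ (Theorem IV.1).
- **Insufficiency of linear schemes.** There is a graph whose capacity cannot be approached by linear schemes, even if the field may be chosen freely (Theorem IV.2).
- **Non-attainment.** There is a graph with no capacity-achieving scheme (Theorem IV.3). In [7, Section V] it is asked whether every graph has a capacity-achieving scheme with the symmetric retrieval property, so the answer is negative.

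**Table I.** The PIR capacity of graphs on $N$ vertices.

| Graph | Capacity | Source |
|---|---|---|
| Path | $2/N$ | [7] |
| Cycle | $2/(N+1)$ | [4] |
| Star with four files | $5/12$ | [6] |
| Complete graph | between $(\frac43-o(1))\frac1N$ and $(\frac1{e-2}+o(1))\frac1N$ | [8] |
| General graph | comparison with a given rational is undecidable | Theorem IV.1 |

Our source of undecidability is the work of Kühne and Yashfe [10] and Yashfe [11] on matroid representations. Li [12] proved a related result for network coding. A network coding instance prescribes the capacity of every link and the demand of every receiver. In PIR on a graph, all files have the same size, all must be retrievable, and only the total download is counted. The main work here is to force a matroid structure under these restrictions.

Several ingredients come from earlier work. Lemma III.3 is a general form of the conditioning arguments in [5], [8]. The matrices of Definition III.1 are approximate block versions of Haemers's matrices [16], which govern linear index coding [17]. Gadgets for such matrices were used by Peeters [18]. Conditionally independent copies go back to Zhang and Yeung [19]. Combining the Fano and non-Fano matroids to defeat linear codes is an idea of [15], [14].

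Section II gives the model and the results that we quote. Section III proves the reduction, Section IV derives its consequences, and Section V lists open problems.

## II. Preliminaries

For a graph $G=(V,E)$, let $E(v)$ be the set of edges at $v$. For $S\subseteq E$, we write $W_S$ for the files on $S$ and $W_{-S}$ for the files on $E\setminus S$.

### A. Problem Setting

The files $W_e$, $e\in E$, are independent and uniform on $\mathbb F_2^L$. To retrieve $W_\theta$, the user draws queries $Q=(Q_v)_{v\in V}$ independently of the files. Server $v$ returns an answer $A_v$, which is a function of $Q_v$ and $W_{E(v)}$. A scheme must meet two requirements.

**Reliability:** $W_\theta$ is determined by the queries and the answers.

**Privacy:** For each $v$, the distribution of $Q_v$ does not depend on $\theta$.

The rate is $L/\sum_v H(A_v)$, and $\mathscr C(G)$ is its supremum over all schemes and all $L$. A rate $R$ is *achievable* if $R\le\mathscr C(G)$.

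We also consider files that are uniform on other finite alphabets, with $L$ the logarithm of the alphabet size. A scheme is *linear over a finite field* $\mathbb F$ if the files are vectors over $\mathbb F$ and, for each query, the answer is $\mathbb F$-linear in the files. The supremum of the rates of such schemes is $\mathscr C_{\mathbb F}(G)$.

These conventions do not affect our results. Our converse holds for every alphabet, and with $H(A_v\mid Q_v)$ in place of $H(A_v)$. Our schemes have answers of fixed length. Repeating such a scheme $t$ times and embedding $\mathbb F_2^{\lfloor tL\rfloor}$ in the resulting alphabet gives schemes for binary files whose rates approach the ratio of the file length to the total answer length.

### B. Polymatroids and Their Representations

A *polymatroid* is a monotone submodular set function $h$ with $h(\emptyset)=0$. The *closure* $\mathrm{cl}(S)$ consists of the elements $y$ with $h(S\cup\{y\})=h(S)$. It satisfies $h(\mathrm{cl}(S))=h(S)$ and $\mathrm{cl}(\mathrm{cl}(S))=\mathrm{cl}(S)$.

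A polymatroid is *almost entropic* if it is a limit of joint entropy functions of finite random variables. These polymatroids form a closed convex cone. A *dimension function* over $\mathbb F$ is a function $S\mapsto\dim\sum_{s\in S}P_s$, where the $P_s$ are subspaces of a finite-dimensional $\mathbb F$-space.

A matroid with rank function $\mathrm{rk}$ is almost entropic if $\mathrm{rk}$ is. It is *almost multilinear over* $\mathbb F$ if for every $\varepsilon>0$ there are $d\ge1$ and subspaces $P_s$ with
$$\Big|\dim\sum_{s\in S}P_s-d\cdot\mathrm{rk}(S)\Big|\le\varepsilon d\qquad\text{for all }S.$$
By taking direct sums, this holds exactly when $\mathrm{rk}$ is a limit of nonnegative combinations of dimension functions over $\mathbb F$. In a simple matroid of rank three, we call the elements *points* and the flats of rank two *lines*.

We use three known results.

**Theorem II.1** ([10], [11]). *There are a finitely presented group with undecidable word problem and an algorithm that maps each word $\omega$ to a finite family of simple rank-three matroids, such that:*

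1. *if $\omega\ne1$, some member of the family is almost multilinear over some field;*
2. *if $\omega=1$, no member of the family is almost entropic.*

The construction and part 1 are from the undecidability proof for almost multilinear matroids in [10]. Part 2 is what is shown in the proof of [11, Theorem 1].

**Theorem II.2** ([13]). *If $g$ is an almost entropic polymatroid on $\Omega$, then so is*
$$S\mapsto g(S)-\sum_{y\in S}\big(g(\Omega)-g(\Omega\setminus\{y\})\big).$$

**Theorem II.3** ([14]). *The rank function of the Fano matroid violates a homogeneous linear inequality that holds for all dimension functions over finite fields of odd characteristic. The rank function of the non-Fano matroid violates one that holds for all dimension functions over finite fields of characteristic two.*

## III. PIR over Graphs Built from Matroids

This section proves the following theorem.

**Theorem III.1.** *From a simple rank-three matroid $M$ one can compute a connected simple graph $G_M$ and a partition of its vertices into $m$ triangles and four-vertex paths. It satisfies $\mathscr C(G_M)\le\frac1{2m}$, and the following hold.*

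*(a) If $M$ is almost multilinear over some field, then $\mathscr C(G_M)=\frac1{2m}$.*

*(b) If $\mathscr C(G_M)=\frac1{2m}$, then $M$ is almost entropic.*

*(c) For a finite field $\mathbb F$, we have $\mathscr C_{\mathbb F}(G_M)=\frac1{2m}$ if and only if $M$ is almost multilinear over $\mathbb F$.*

We first attach a storage graph $G(\Gamma)$ to an arbitrary auxiliary graph $\Gamma$, and prove a converse and a scheme for it. We then choose $\Gamma$ to encode $M$.

### A. The Storage Graph

Let $\Gamma$ be a nonempty simple graph without isolated vertices. Let $\Gamma^+$ be $\Gamma$ with a new vertex $0$ adjacent to all others. We write $J=V(\Gamma^+)$, and $i\sim j$ for adjacency in $\Gamma^+$.

**Construction 1** (The graph $G(\Gamma)$). A *wing* consists of:

- a vertex $c$, called the *hub*;
- for each $j\in J$, a path on four vertices with end vertex $w_j$, and an edge $cw_j$;
- for each edge $ij$ of $\Gamma^+$, a triangle on new vertices $p_{ij},p_{ji},r_{ij}$, and two *outer edges* $w_ip_{ij}$ and $w_jp_{ji}$.

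The graph $G(\Gamma)$ consists of three disjoint wings, with their hubs joined in a triangle.

The triangles and the four-vertex paths are called *blocks*. They partition the vertex set, and their number is
$$m=1+3\big(|J|+|E(\Gamma^+)|\big).$$

The idea is as follows. Let each file have six units. Every block must return at least twelve units, and a scheme of rate $\frac1{2m}$ returns no more. While the user retrieves the file on $cw_i$, the triangle between $w_i$ and $w_j$ then reveals only two units of the file on $cw_j$. The hub must cope with the remaining interference, for every $i$, with an answer of four units. This forces an incidence structure of points and lines inside the file on $cw_0$.

### B. The Capacity Upper Bound and Its Equality Case

**Proposition III.2.** *Every scheme for $G(\Gamma)$ satisfies $\sum_vH(A_v\mid Q_v)\ge2mL$. Suppose that $\frac1L\sum_vH(A_v\mid Q_v)\to2m$ along a sequence of schemes. Then there is an almost entropic polymatroid $h$ of total rank three on the elements $R_i,T_i$, $i\in V(\Gamma)$, such that*
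$$h(R_i)=1,\qquad h(T_i)=2,\qquad h(R_i,T_i)=3,\qquad h(R_k,T_i)=2\ \text{ for }ik\in E(\Gamma).\tag{1}$$
*If the $n$-th scheme is linear over $\mathbb F_n$, then $h$ is the limit, along a subsequence, of nonnegative combinations of dimension functions over $\mathbb F_n$.*

In this subsection, information is measured in units of $L/6$, and **all entropies and mutual informations are conditioned on the queries**. Put
$$f_v(S)=H(A_v\mid W_{-S}),\qquad x_v=f_v(E).$$
The function $f_v$ is monotone. It depends only on the distribution of $Q_v$, so by privacy it is the same for every desired file.

**Lemma III.3.** *Let $e\in F\subseteq E$, and let $v_1,\dots,v_k$ be distinct servers. Let $S_t$ be the set of edges in $F\setminus\{e\}$ that meet $v_t$ but none of $v_{t+1},\dots,v_k$. Whichever file is desired,*
$$I(W_e;A_{v_1},\dots,A_{v_k}\mid W_{-F})\le\sum_{t=1}^k\big(f_{v_t}(F)-f_{v_t}(S_t)\big).\tag{2}$$
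*If the list contains all endpoints of edges of $F$, the right side is at least $6$.*

*Proof.* The left side equals
$$H(A_{v_1},\dots,A_{v_k}\mid W_{-F})-\sum_tH(A_{v_t}\mid A_{v_{t+1}},\dots,A_{v_k},W_{-F},W_e).$$
The first term is at most $\sum_tf_{v_t}(F)$. Everything in the $t$-th conditioning is determined by $W_{-S_t}$, so the $t$-th entropy is at least $f_{v_t}(S_t)$. This gives (2).

For the last claim, take $\theta=e$. The unlisted answers are determined by $W_{-F}$, so reliability makes the left side equal to $6$. ∎

With $F=\{uv\}$ we obtain
$$f_u(uv)+f_v(uv)\ge6.\tag{3}$$

**Lemma III.4.** *Let the functions $f_v$ come from a scheme, or be limits of such functions. In every block, $\sum_vx_v\ge12$. If equality holds, then:*

1. *in a triangle with edge set $\Delta$, each vertex $v$ has $f_v(\Delta)=x_v$ and $f_v(e)=3$ for both of its edges $e\in\Delta$;*
2. *in a path, each end vertex $v$ has $x_v\le3$.*

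*Proof.* Consider a triangle $p,q,r$, and put $\Sigma=\sum_vf_v(\Delta)\le\sum_v x_v$. Apply Lemma III.3 with $F=\Delta$ and $e=pq$, in the orders $(r,p,q)$ and $(p,r,q)$:
$$6\le\Sigma-f_p(pr)-f_q(qr),\qquad 6\le\Sigma-f_r(pr)-f_q(qr).$$
Adding these and using (3) gives $f_q(qr)\le\Sigma-9$. By symmetry, all six values $f_v(e)$ are at most $\Sigma-9$. Now (3) gives $\Sigma\ge12$, and the equality case follows.

Consider a path with vertices $1,2,3,4$. By (3), $x_1+x_2\ge6$ and $x_3+x_4\ge6$. Suppose both are equalities. Then (3) forces $f_3(34)=x_3$. Lemma III.3 with $F=\{23,34\}$, $e=23$ and order $(4,3,2)$ gives $6\le x_4+x_2$. Adding $6\le x_2+x_3$ gives $x_2\ge3$, so $x_1\le3$. The other end is symmetric. ∎

*Proof of Proposition III.2.* Summing Lemma III.4 over the blocks proves the first claim.

Now take a sequence of schemes with $\sum_vx_v\to12m$. We will use finitely many information quantities, all bounded. Pass to a subsequence along which they converge, and use the same symbols for their limits. Linear inequalities pass to the limit, and in the limit every block is an equality case of Lemma III.4.

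Fix a wing. Write $A=A_c$, and write $W_j$ for the file on $cw_j$. For $S\subseteq J$, let $W^S$ denote all files stored at the hub except the $W_j$ with $j\in S$. Put $f(S)=H(A\mid W^S)$, and abbreviate $\{i,j\}$ to $ij$. Since $x_{w_j}\le3$, inequality (3) gives $f(j)\ge3$.

**Step 1: What a triangle reveals.** Run the scheme with desired file $W_i$. For $j\sim i$, write $p=p_{ij}$, $q=p_{ji}$, $r=r_{ij}$, and define
$$T_{ij}=\big(A_p,\,A_q,\,A_r,\,A_{w_j},\,W_{E(w_j)\setminus\{cw_j,\,qw_j\}}\big),\qquad\lambda_{ij}=I(W_j;T_{ij}).$$
For fixed $i$, the variables $T_{ij}$ depend on disjoint sets of files, and $W_j$ is the only hub file on which $T_{ij}$ depends. Hence:

$(\ast)$ *Given the queries, the pairs $(W_j,T_{ij})$ with $j\sim i$ and the remaining hub files are mutually independent.*

Let $F_{ij}=\{w_ip,\,pq,\,pr,\,qr,\,qw_j,\,cw_j\}$. By independence of the files,
$$\lambda_{ij}=I(W_j;A_p,A_q,A_r,A_{w_j}\mid W_{-F_{ij}}).$$
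Apply (2) with $F=F_{ij}$ and $e=cw_j$, in the orders $(p,r,q,w_j)$ and $(p,q,r,w_j)$.

In both orders, $p$ contributes at most $x_p-f_p(w_ip)$, and $w_j$ contributes at most $3-f_{w_j}(qw_j)$. By Lemma III.4, the earlier of $q,r$ contributes at most $x_q-3$ or $x_r-3$, respectively, and the later contributes zero. Therefore
$$\lambda_{ij}\le x_p+\min(x_q,x_r)-f_p(w_ip)-f_{w_j}(qw_j).$$
In the same way, from the run with desired file $W_j$,
$$\lambda_{ji}\le x_q+\min(x_p,x_r)-f_q(qw_j)-f_{w_i}(w_ip).$$
Add these, apply (3) to the two outer edges, and use $\min(y,z)\le(y+2z)/3$. We get
$$\lambda_{ij}+\lambda_{ji}\le\tfrac43(x_p+x_q+x_r)-12=4.\tag{4}$$

**Step 2: What the hub must supply.** In the run with desired file $W_i$, let $\mathcal K_i$ consist of all $T_{ij}$ with $j\sim i$, together with all hub files except $W_i$ and the $W_j$ with $j\sim i$. We claim that
$$I(W_i;A\mid\mathcal K_i)\ge3.\tag{5}$$

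Let $F=\{cw_i\}\cup\bigcup_{j\sim i}F_{ij}$. Apart from $A$, $A_{w_i}$ and the answers contained in the $T_{ij}$, all answers are determined by $W_{-F}$. Also, $W_i$ is independent of $(\mathcal K_i,W_{-F})$. Reliability gives
$$6=I(W_i;A,A_{w_i}\mid\mathcal K_i,W_{-F})\le I(W_i;A\mid\mathcal K_i,W_{-F})+x_{w_i}.$$
The files of $W_{-F}$ that are not listed in $\mathcal K_i$ are independent of $(W_i,A,\mathcal K_i)$ and can be dropped. Since $x_{w_i}\le3$, this proves (5).

Fix $j\sim i$. In (5), add the files $W_k$ with $k\sim i$, $k\ne j$, to the conditioning. They are independent of $W_i$ given $\mathcal K_i$, so the mutual information does not decrease. By $(\ast)$, the corresponding $T_{ik}$ can then be dropped. Thus $I(W_i;A\mid T_{ij},W^{ij})\ge3$.

Data processing gives $I(A;T_{ij}\mid W^j)\le\lambda_{ij}$, so $H(A\mid T_{ij},W^j)\ge f(j)-\lambda_{ij}$. Adding the two bounds,
$$x_c\ \ge\ f(ij)\ \ge\ H(A\mid T_{ij},W^{ij})\ \ge\ 3+f(j)-\lambda_{ij}\ \ge\ 6-\lambda_{ij}.\tag{6}$$

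By (4) and (6), $x_c\ge4$. This holds in all three wings, and the hubs form a block, so $x_c=4$. Then (6) gives $\lambda_{ij},\lambda_{ji}\ge2$, and (4) makes both equalities. So all of (6) is tight. For every $i\sim j$,
$$\lambda_{ij}=2,\qquad f(j)=3,\qquad f(ij)=H(A\mid T_{ij},W^{ij})=4.\tag{7}$$

Moreover, (5) gives $H(A\mid\mathcal K_i,W_i)\le1$. By $(\ast)$, adding $T_{ik}$ to a conditioning that contains $W_k$ does not change the entropy of $A$. Hence, for distinct neighbors $j,k$ of $i$,
$$H(A\mid T_{ij},W^j)\le1,\qquad H(A\mid T_{ij},T_{ik},W^{jk})\le1.\tag{8}$$

**Step 3: The polymatroid.** The hub's query has the same distribution in all runs. We can therefore couple the runs with desired files $W_i$, $i\in V(\Gamma)$, so that they share this query. From now on we condition on the queries of all these runs.

Given $W_0$, draw the following variables independently of one another, each from the conditional distribution of the indicated variable given $W_0$:
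$$T_i\ \text{as}\ T_{i0},\qquad R_i\ \text{as}\ (A,W^{0i}),\qquad Y\ \text{as}\ (A,W^0).$$
For a set $\mathcal S$ of these variables, put $h(\mathcal S)=I(W_0;\mathcal S)$. By conditional independence,
$$h(\mathcal S)=H(\mathcal S)-\sum_{y\in\mathcal S}H(y\mid W_0).$$

For each scheme and each value of the queries, apply Theorem II.2 to $W_0$ and the new variables. It shows that this function of $\mathcal S$ is almost entropic. Averaging over the queries and taking the limit shows that $h$ is almost entropic.

If the scheme is linear, each new variable is a linear function of $W_0$ plus independent noise that is uniform on a subspace. Reducing modulo that subspace loses no information about $W_0$ and leaves a linear function of $W_0$. So for each value of the queries we obtain a multiple of a dimension function. This proves the claim about linear schemes.

It remains to compute ranks. By (7),
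$$h(T_i)=2,\qquad h(R_i)=f(0i)-f(i)=1,\qquad h(Y)=f(0)=3.$$
By $(\ast)$, $T_{i0}$ is independent of the hub's files and answer given $W_0$. Thus $(W_0,T_i,R_k)$ and $(W_0,T_i,Y)$ are distributed as the corresponding variables in the run with desired file $W_i$. Consequently
$$h(T_i,R_k)=2+H(A\mid T_{i0},W^{0k})-f(k),\qquad h(T_i,Y)=2+H(A\mid T_{i0},W^0).$$

For $k=i$, (7) gives $h(T_i,R_i)=2+4-3=3$. For $ik\in E(\Gamma)$, data processing, (7) and (8) give
$$H(A\mid T_{i0},W^{0k})\le\lambda_{ik}+H(A\mid T_{i0},T_{ik},W^{0k})\le3,$$
so $h(T_i,R_k)=2$. This proves (1).

Finally, (8) gives $h(T_i,Y)\le3$, so every $T_i$ lies in $\mathrm{cl}(Y)$. Since $\Gamma$ has no isolated vertex, every $R_k$ lies in some $\mathrm{cl}(T_i)$. Hence the total rank is three. ∎

### C. A PIR Scheme for $G(\Gamma)$

**Definition III.1.** A *$(d,\eta)$-representation* of $\Gamma$ over $\mathbb F$ assigns to each vertex $i$ a $d\times3d$ matrix $\Phi_i$ and a $3d\times d$ matrix $\Psi_i$. We require that $\Phi_i\Psi_i$ is invertible, and that $\Phi_i\Psi_j$ and $\Phi_j\Psi_i$ have rank at most $\eta$ for every edge $ij$.

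**Proposition III.5.** *If $\Gamma$ has a $(d,\eta)$-representation over a finite field $\mathbb F$ with $\eta\le d$, then $G(\Gamma)=(V,E)$ has a linear scheme over $\mathbb F$ with files of $6d$ symbols and a total download of $12dm+2\eta|E|$ symbols.*

**Example 1.** Suppose that $\Gamma$ is 3-colorable. Let $\Phi_i=\Psi_i^{\mathsf T}$ be the unit vector indexed by the color of $i$. This is a $(1,0)$-representation over $\mathbb F_2$, so $G(\Gamma)$ has a capacity-achieving scheme with six-bit files.

We first reduce the design of a scheme to a problem about subspaces. Let $Z=\mathbb F^{6d}$. Call two $3d$-dimensional subspaces of $Z$ *close* if their sum has dimension at most $3d+\eta$.

**Lemma III.6.** *Suppose that each server $v$ has a space $U_v$ with $3d$-dimensional subspaces $U_{v,e}$, $e\in E(v)$. Suppose that for every $\theta$ there are injective linear maps $\pi_v:U_v\to Z$ such that, for each edge $e=uv$, the images $\pi_u(U_{u,e})$ and $\pi_v(U_{v,e})$ are close if $e\ne\theta$ and complementary if $e=\theta$. Then there is a linear scheme with files in $Z$ that downloads $\sum_v\dim U_v+2\eta|E|$ symbols.*

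*Proof.* For each $e\in E(v)$, add a new direct summand $\mathbb F^\eta$ to $U_v$, and include it in $U_{v,e}$. Given $\theta$, extend the maps $\pi_v$ by zero on the summands belonging to $\theta$. For $e\ne\theta$, extend them so that both images of $e$ become the sum of the two original images.

Any two linear surjections from $Z$ onto the same space differ by an automorphism of $Z$. We can therefore choose surjections $M_{v,e}:Z\to U_{v,e}$ such that, for every $e=uv$,
$$\pi_uM_{u,e}+\pi_vM_{v,e}=\begin{cases}0,&e\ne\theta,\\ \mathrm{id}_Z,&e=\theta.\end{cases}$$
For $e=\theta$, the two summands are the projections onto the complementary images.

The user draws independent uniform $g_e\in GL(Z)$ and sends $(M_{v,e}g_e)_{e\in E(v)}$ to $v$. The server returns
$$A_v=\sum_{e\in E(v)}M_{v,e}\,g_eW_e\in U_v.$$

**Reliability:** We have $\sum_v\pi_v(A_v)=g_\theta W_\theta$.

**Privacy:** For every $\theta$, the maps sent to $v$ are independent uniform surjections onto the fixed spaces $U_{v,e}$.

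**Rate:** Server $v$ returns $\dim U_v+\eta|E(v)|$ symbols, with $U_v$ the original space. ∎

*Proof of Proposition III.5.* We define the spaces of Lemma III.6, and then the maps for each $\theta$.

**The spaces.** At a path vertex, let $U_v=U_{v,e}=\mathbb F^{3d}$ for all $e$. At a triangle vertex other than a hub, let $U_v=(\mathbb F^d)^4$. Its $t$-th edge receives the subspace on which the $t$-th component vanishes.

For the hubs, pad each $\Phi_i$ and $\Psi_i$ with a fourth block equal to zero, and put $\Phi_0=\Psi_0^{\mathsf T}=(0,0,0,I)$. Let $U_c=\mathbb F^{4d}$. The edge $cw_j$ receives $U_j=\ker\Phi_j$. The two edges to the other hubs receive any two $3d$-dimensional subspaces that span $U_c$. With $N_j$ the column space of $\Psi_j$, we have
$$U_c=U_i\oplus N_i,\qquad\dim(N_i\cap U_j)\ge d-\eta\quad\text{for }i\sim j.\tag{9}$$
It follows that $2d\le\dim(U_i\cap U_j)\le2d+\eta$ for $i\sim j$. In every block the dimensions $\dim U_v$ add up to $12d$, as required.

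**Four patterns on a triangle.** Decompose $Z$ as a direct sum of six $d$-dimensional subspaces, numbered $1,\dots,6$. A string such as $135$ denotes the sum of the listed subspaces. Table II assigns images to the edges of a triangle $p,q,r$. Here $X$ is the image of the outer edge at $p$, and $X'$ is the image of the outer edge at $q$.

**Table II.** Subspace assignments on a triangle.

| Row | Desired edge | $X$ | $X'$ | $pq$ | $pr$ | $qr$ | $\dim(X\cap X')$ |
|---|---|---|---|---|---|---|---|
| 1 | none | 135 | 134 | 123 | 125 | 124 | $2d$ |
| 2 | none | 135 | 234 | 123 | 125 | 124 | $d$ |
| 3 | $pq$ | 134 | 346 | 123 at $p$, 456 at $q$ | 234 | 345 | $2d$ |
| 4 | $pr$ | 124 | 245 | 234 | 123 at $p$, 456 at $r$ | 345 | $2d$ |

In every row, the strings at each vertex are distinct 3-subsets of a common 4-set. They are therefore realized by an injective map $\pi_v$. The desired edge $qr$ is handled by row 4 with $p$ and $q$ exchanged.

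Let $X,X''$ be any $3d$-dimensional subspaces whose intersection has dimension within $\eta$ of the last entry of a row. In a suitable basis both are coordinate subspaces. Exchanging at most $\eta$ coordinates turns $X''$ into a close subspace $X'$ with exactly the listed intersection dimension. Since $GL(Z)$ is transitive on such pairs, the row can be realized with this $X$ and $X'$. We say that we *fit* the row to $(X,X'')$.

**The maps.** Fix $\theta$. On the triangle of hubs, use the three triangle edges of row 3 if $\theta$ lies in it, and of row 1 otherwise. This prescribes at each hub two subspaces meeting in dimension $2d$, which some injective $\pi_c$ realizes. Within each wing, identify $U_c$ with its image in $Z$.

The *default* assignment in a wing maps every vertex on the path of $j$ onto $U_j$, and fits row 1 to $(U_i,U_j)$ on the triangle of each edge $ij$. All edges of the wing then have close images. We use it in every wing that does not contain $\theta$.

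In a wing that contains $\theta$, let $B_i$ be the sum of $N_i$ and a complement of $U_c$ in $Z$. By (9), $Z=U_i\oplus B_i$, and $d-\eta\le\dim(B_i\cap U_j)\le d$ for $j\sim i$. Modify the default assignment as follows.

1. If $\theta$ lies in the triangle of $ij$, fit row 3 or row 4 to $(U_i,U_j)$ there.
2. If $\theta=w_ip_{ij}$, fit row 2 to $(B_i,U_j)$ on the triangle of $ij$.
3. If $\theta=cw_i$, map all four vertices on the path of $i$ onto $B_i$. For every $j\sim i$, fit row 2 to $(B_i,U_j)$ on the triangle of $ij$.
4. If $\theta$ lies on the path of $i$, map the path vertices that $\theta$ separates from $w_i$ onto $B_i$.

In each case the two images of $\theta$ are complementary, and the two images of every other edge are close. Lemma III.6 completes the proof. ∎

### D. Encoding a Matroid

In (1), $R_i$ behaves as a point and $T_i$ as a line, and edges of $\Gamma$ impose incidences. A matroid also prescribes non-incidences. We enforce these with a gadget.

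**Construction 2** (The graphs $\Gamma_M$ and $G_M$). Start with the point–line incidence graph of $M$. For every point $s$ and line $\ell$ with $s\notin\ell$, add ten new vertices $a,b$ and $\alpha_t,\beta_t,\gamma_t,\delta_t$, where $t=1,2$. Add the triangles
$$\{s,a,b\},\qquad\{\alpha_t,\beta_t,\gamma_t\},\qquad\{a,\delta_1,\delta_2\},$$
and the edges $\ell a$, $\ell\beta_t$, $b\alpha_t$ and $\gamma_t\delta_t$. Call the result $\Gamma_M$, and put $G_M=G(\Gamma_M)$.

**Lemma III.7.** *Let $h$ be a polymatroid of total rank three that satisfies (1) for $\Gamma=\Gamma_M$. Then $h(\{R_s:s\in S\})=\mathrm{rk}(S)$ for every set $S$ of points of $M$.*

*Proof.* By (1), $R_k\in\mathrm{cl}(T_i)$ whenever $i$ and $k$ are adjacent. Let $\{i,j,k\}$ be a triangle of $\Gamma_M$. Since $R_j\in\mathrm{cl}(T_i)$, submodularity gives
$$h(R_i,R_j)-h(R_j)\ge h(R_i,T_i)-h(T_i)=1.$$
So $h(R_i,R_j)=2$. Both elements lie in $\mathrm{cl}(T_k)$, which has rank two. Hence
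$$T_k\in\mathrm{cl}(R_i,R_j),\qquad h(R_i,R_j,R_k)=3.\tag{10}$$

Let $s\notin\ell$, and consider the gadget of this pair. The set $\mathrm{cl}(T_\ell,R_s)$ contains $R_a,R_{\beta_1},R_{\beta_2}$. By (10) it contains $T_b$, and hence $R_{\alpha_1},R_{\alpha_2}$. By (10) again it contains $T_{\gamma_1},T_{\gamma_2}$, and hence $R_{\delta_1},R_{\delta_2}$. As $\{a,\delta_1,\delta_2\}$ is a triangle, $h(T_\ell,R_s)=3$.

By submodularity, adding $R_s$ therefore increases by one the rank of any set of elements $R_{s'}$ with $s'\in\ell$. For distinct points $s,s'$, some line contains $s'$ but not $s$, so $h(R_s,R_{s'})=2$. Likewise, three non-collinear points have rank three. The points of a line $\ell$ lie in $\mathrm{cl}(T_\ell)$ and have rank at most two. This determines $h$ on all sets of points. ∎

**Lemma III.8.** *Let $M$ be almost multilinear over a field $\mathbb F$. Then $\Gamma_M$ has $(d,\eta)$-representations over finite fields with $\eta/d$ arbitrarily small. If $\mathbb F$ is finite, these fields can be taken to be extensions of $\mathbb F$.*

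The proof is given in the Appendix.

*Proof of Theorem III.1.* The upper bound is the first claim of Proposition III.2.

If $M$ is almost multilinear, Lemma III.8 and Proposition III.5 give schemes of rate at least $6d/(12dm+2\eta|E|)$, which tends to $\frac1{2m}$. This proves (a). A scheme that is linear over an extension of $\mathbb F$ is linear over $\mathbb F$, so it also proves the "if" part of (c).

Conversely, suppose that the rates of a sequence of schemes tend to $\frac1{2m}$. Proposition III.2 gives a polymatroid $h$, and by Lemma III.7 a restriction of $h$ is the rank function of $M$. This proves (b) and the "only if" part of (c). ∎

**Remark III.9.** The theorem also holds if decoding errors are allowed with probability tending to zero. By Fano's inequality, each use of reliability in Section III-B then changes by $o(1)$.

## IV. Consequences for the PIR Capacity of General Graphs

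### A. Undecidability

**Theorem IV.1.** *No algorithm decides, given a connected simple graph $G$ and a rational number $R$, whether $\mathscr C(G)\ge R$. This remains true when $G$ is given with a partition into $m$ triangles and four-vertex paths, and $R=\frac1{2m}$.*

*Proof.* Given a word $\omega$, compute the family of Theorem II.1, and compute $G_M$ and $m$ for each member $M$. If $\omega\ne1$, then $\mathscr C(G_M)=\frac1{2m}$ for some member, by Theorem III.1(a). If $\omega=1$, then $\mathscr C(G_M)<\frac1{2m}$ for every member, by Theorem III.1(b). An algorithm for the stated problem would therefore solve an undecidable word problem. ∎

In particular, neither $\mathscr C(G)$ nor its reciprocal is the value of a linear or semidefinite program with rational data computable from $G$, whatever the size of the program. Indeed, such a value can be compared with a rational number by the decision procedure for real closed fields.

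### B. Insufficiency of Linear Schemes

**Theorem IV.2.** *There is a connected simple graph $G$ with $\mathscr C_{\mathbb F_2}(G)<\mathscr C(G)$. There is a simple graph $G'$ with two components such that*
$$\sup_{\mathbb F}\mathscr C_{\mathbb F}(G')<\mathscr C(G'),$$
*where the supremum is over all finite fields.*

*Proof.* Let $G_1$ and $G_2$ be the graphs of the Fano and non-Fano matroids, with $m_1$ and $m_2$ blocks. These matroids are representable over $\mathbb F_2$ and $\mathbb F_3$, respectively, so $\mathscr C(G_t)=\frac1{2m_t}$. By Theorems II.3 and III.1(c), the first claim holds for $G=G_2$.

Let $G'$ be the disjoint union of $G_1$ and $G_2$. By [7, Theorem II.2], $\mathscr C(G')=\frac1{2m_1+2m_2}$. A linear scheme for $G'$ restricts to linear schemes for $G_1$ and $G_2$, whose downloads add up to its own.

Suppose that a sequence of linear schemes approaches $\mathscr C(G')$. The two restrictions then approach their respective capacities. Pass to a subsequence in which the characteristic is always two or always odd. By Proposition III.2 and Lemma III.7, both rank functions are limits of nonnegative combinations of dimension functions over these fields. This contradicts Theorem II.3. ∎

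### C. Capacity Need Not Be Attained

**Theorem IV.3.** *There is a connected simple graph $G$ for which no scheme, over any finite file alphabet, has rate $\mathscr C(G)$.*

*Proof.* We first show that, given $M$ and an alphabet size $q$, one can decide whether $G_M$ has a scheme with
$$\sum_vH(A_v\mid Q_v)\le2m\log q.\tag{11}$$

Replace each query by the partition that its answer function induces on the possible contents of the server. This preserves privacy, reliability and $H(A_v\mid Q_v)$, and it leaves finitely many possible queries. A scheme is now a family of distributions, one for each $\theta$, supported on the query tuples that determine $W_\theta$ and having the same marginal at each server.

These families form a computable rational polytope. The left side of (11) is a linear function on it, whose coefficients are rational combinations of logarithms of integers. It suffices to test (11) at the vertices, and each test reduces to comparing two integers.

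Suppose that every connected graph had a scheme attaining its capacity. Given a word $\omega$, search over all $q\ge2$ and all members $M$ of its family for a scheme satisfying (11). If $\omega\ne1$, the search succeeds by Theorem III.1(a) and our supposition. If $\omega=1$, it never succeeds, by Proposition III.2 and Lemma III.7.

In parallel, enumerate the consequences of the defining relations, which finds $\omega$ exactly when $\omega=1$. Together the two searches solve the word problem, a contradiction. ∎

## V. Conclusion and Future Directions

We showed that PIR on simple graphs can express the approximate representability of rank-three matroids. As a result, achievability of a rate is undecidable, linear schemes are not optimal in general, and capacity need not be attained. Exact formulas must therefore be sought for restricted classes of graphs. The following questions are not settled here.

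1. Our graphs have hubs of unbounded degree. Is achievability decidable for graphs of bounded degree?
2. Theorem IV.1 concerns exact comparison with a rate. Can $\mathscr C(G)$ be computed to any prescribed accuracy?
3. Our results do not determine the capacity of complete graphs. Are linear schemes optimal for them?
4. Does undecidability persist for the $r$-multigraphs of [7], for each fixed $r\ge2$?

## Appendix: Proof of Lemma III.8

Take subspaces $P_s$ as in the definition of an almost multilinear matroid, with parameters $\varepsilon$ and $d$. Implied constants depend only on $M$. We work over the algebraic closure of $\mathbb F$ until the last step.

Map $\sum_sP_s$ into the space of row vectors of length $3d$ by a linear map of the largest possible rank. Then enlarge or shrink the image of each $P_s$ to dimension $d$. The dimension of every sum of these subspaces changes by $O(\varepsilon d)$. We may thus assume that $P_s$ is the row space of a $d\times3d$ matrix $\Phi_s$.

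**Step 1: Lines.** For each line $\ell$, pick two of its points $s',s''$. Choose a $3d\times d$ matrix $\Psi_\ell$ of rank $d$ with $\Phi_{s'}\Psi_\ell=\Phi_{s''}\Psi_\ell=0$. Its left kernel has dimension $2d$ and contains $P_{s'}+P_{s''}$ with codimension $O(\varepsilon d)$. Hence $\Phi_s\Psi_\ell$ has rank $O(\varepsilon d)$ if $s\in\ell$, and rank $d-O(\varepsilon d)$ if $s\notin\ell$.

For each $s\notin\ell$, choose $D_{s\ell}$ of rank $O(\varepsilon d)$ such that $(\Phi_s+D_{s\ell})\Psi_\ell$ is invertible. Replace $\Phi_s$ by $\Phi_s+\sum_{\ell\not\ni s}\tau_\ell D_{s\ell}$, with generic scalars $\tau_\ell$. Each $\det(\Phi_s\Psi_\ell)$ with $s\notin\ell$ is a nonzero polynomial in these scalars. So now $\Phi_s\Psi_\ell$ is invertible for $s\notin\ell$, and it still has rank $O(\varepsilon d)$ for $s\in\ell$.

**Step 2: The remaining matrices of points and lines.** For $B\in GL_{3d}$, put
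$$\Psi_s=B\Phi_s^{\mathsf T},\qquad\Phi_\ell=\Psi_\ell^{\mathsf T}B^{-1}.$$
Then $\Phi_\ell\Psi_s=(\Phi_s\Psi_\ell)^{\mathsf T}$, so every incidence edge meets its constraint with $\eta=O(\varepsilon d)$. We claim that for generic $B$ the matrices
$$\Phi_s\Psi_s,\qquad\Phi_\ell\Psi_\ell,\qquad\begin{pmatrix}\Phi_\ell\Psi_\ell&\Phi_\ell\Psi_s\\ \Phi_s\Psi_\ell&\Phi_s\Psi_s\end{pmatrix}\quad(s\notin\ell)\tag{12}$$
are all invertible.

Each condition is Zariski open in the irreducible variety $GL_{3d}$, so it suffices to satisfy each one separately. Every point and every line belongs to a pair $s\notin\ell$. For such a pair, a change of basis gives $\Psi_\ell=(I,0,0)^{\mathsf T}$ and $\Phi_s=(C,0,0)$ with $C$ invertible. In that basis, $B=I$ satisfies the first two conditions. The matrix $B$ that exchanges the first two blocks satisfies the third.

**Step 3: Gadgets.** Fix $s\notin\ell$. Multiplying a $\Phi$ on the left, or a $\Psi$ on the right, by an invertible matrix does not affect the constraints. For this gadget we may therefore assume that
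$$\Phi_\ell\Psi_\ell=\Phi_\ell\Psi_s=\Phi_s\Psi_\ell=I.$$
Put $X=\Phi_s\Psi_s-I$. By (12), both $X$ and $I+X$ are invertible.

Use the basis formed by the columns of $\Psi_\ell$, the columns of $\Psi_s-\Psi_\ell$, and a basis of $\ker\Phi_\ell\cap\ker\Phi_s$. In this basis, $\ell$ and $s$ have the matrices in the first two rows of Table III. For a nonzero scalar $\mu$, put
$$\nu_1=\mu I,\qquad\nu_2=-(\mu X)^{-1},$$
and define the gadget's matrices by the other rows. All entries are $d\times d$ blocks, $1$ denotes $I$, and each $\Psi_i$ is the block column with the listed entries.

**Table III.** Matrices for one gadget, with $t=1,2$.

| $i$ | $\Phi_i$ | $\Psi_i$ | $\Phi_i\Psi_i$ |
|---|---|---|---|
| $\ell$ | $(1,0,0)$ | $(1,0,0)$ | $1$ |
| $s$ | $(1,X,0)$ | $(1,1,0)$ | $1+X$ |
| $a$ | $(0,0,1)$ | $(0,0,1)$ | $1$ |
| $b$ | $(1,-1,0)$ | $(X,-1,0)$ | $1+X$ |
| $\alpha_t$ | $(1,X,(\nu_t-1)X)$ | $(1,1,1)$ | $1+\nu_tX$ |
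| $\beta_t$ | $(0,1,-1)$ | $(0,\nu_t-1,-1)$ | $\nu_t$ |
| $\gamma_t$ | $(-\nu_t,1,\nu_t-1)$ | $(-\nu_tX,1,1)$ | $\nu_t(1+\nu_tX)$ |
| $\delta_t$ | $(1,\nu_tX,0)$ | $(1,\nu_t,0)$ | $1+\nu_t^2X$ |

All entries commute. Direct multiplication gives $\Phi_i\Psi_j=\Phi_j\Psi_i=0$ on every edge of the gadget. For the edge $\delta_1\delta_2$, both products equal $1+\nu_1\nu_2X=0$.

The last column is invertible provided that
$$1+\mu X,\qquad1+\mu^2X,\qquad1-\mu^{-1},\qquad1+\mu^{-2}X^{-1}$$
are invertible. This excludes only finitely many $\mu$. Return to the original basis, and do the same for every gadget. The result is a $(d,O(\varepsilon d))$-representation of $\Gamma_M$.

**Step 4: A finite field.** If $\mathbb F$ is finite, all entries lie in a finite extension of $\mathbb F$. In general, the entries and the inverses of the determinants $\det(\Phi_i\Psi_i)$ generate a finitely generated ring. Its quotient by a maximal ideal is a finite field. In this quotient, no rank increases and every $\Phi_i\Psi_i$ stays invertible. Letting $\varepsilon\to0$ proves the lemma. ∎

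## References

[1] B. Chor, O. Goldreich, E. Kushilevitz and M. Sudan, "Private information retrieval," *J. ACM*, 1998.

[2] H. Sun and S. A. Jafar, "The capacity of private information retrieval," *IEEE Trans. Inf. Theory*, 2017.

[3] N. Raviv, I. Tamo and E. Yaakobi, "Private information retrieval in graph-based replication systems," *IEEE Trans. Inf. Theory*, 2020.

[4] K. Banawan and S. Ulukus, "Private information retrieval from non-replicated databases," *Proc. IEEE ISIT*, 2019.

[5] B. Sadeh, Y. Gu and I. Tamo, "Bounds on the capacity of private information retrieval over graphs," *IEEE Trans. Inf. Forensics Security*, 2023.

[6] Y. Yao and S. A. Jafar, "The capacity of 4-star-graph PIR," *Proc. IEEE ISIT*, 2023.

[7] X. Kong, S. Meel, T. J. Maranzatto, I. Tamo and S. Ulukus, "New capacity bounds for PIR on graph and multigraph-based replicated storage," arXiv:2504.20888.

[8] G. Ge, H. Wang, Z. Xu and Y. Zhang, "Private information retrieval over graphs," arXiv:2509.26512.

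[9] V. Shanbhag and P. Krishnan, "Private information retrieval for graph-based replication with minimal subpacketization," arXiv:2601.09957.

[10] L. Kühne and G. Yashfe, "On entropic and almost multilinear representability of matroids," arXiv:2206.03465.

[11] G. Yashfe, "On the recognition problem for limits of entropy functions," arXiv:2509.06302.

[12] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," *IEEE Trans. Inf. Theory*, 2023.

[13] F. Matúš and L. Csirmaz, "Entropy region and convolution," *IEEE Trans. Inf. Theory*, 2016.

[14] A. Blasiak, R. Kleinberg and E. Lubetzky, "Lexicographic products and the power of non-linear network coding," *Proc. IEEE FOCS*, 2011.

[15] R. Dougherty, C. Freiling and K. Zeger, "Insufficiency of linear coding in network information flow," *IEEE Trans. Inf. Theory*, 2005.

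[16] W. Haemers, "On some problems of Lovász concerning the Shannon capacity of a graph," *IEEE Trans. Inf. Theory*, 1979.

[17] Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, "Index coding with side information," *IEEE Trans. Inf. Theory*, 2011.

[18] R. Peeters, "Orthogonal representations over finite fields and the chromatic number of graphs," *Combinatorica*, 1996.

[19] Z. Zhang and R. W. Yeung, "On characterization of entropy function via information inequalities," *IEEE Trans. Inf. Theory*, 1998.
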